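\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\one}{\hat{1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}

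\begin{document}

\title[Problematic closed subgroups]{Problematic closed subgroups of $U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed subgroup of $U(n)$ is problematic if its fixed points on the poset $\Lcal_n$ of orthogonal decompositions of $\CC^n$ are not contractible. We characterize all problematic subgroups by means of finite categories of induced characters, and by a group-theoretic recursion when the component group is solvable. For $p$-toral subgroups we find the homotopy type of the fixed points, which corrects the classification of Bergner, Joachimi, Lesh, Stojanoska, and Wickelgren. We also prove two conjectures of Arone and Lesh.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lcal_n$ be the topological poset of proper decompositions of $\CC^n$ into nonzero orthogonal subspaces. Arone introduced it in \cite{Ar} to describe the Weiss derivatives of $V\mapsto BU(V)$, and it is the unitary counterpart of the partition complex $\Pcal_n$. Its fixed points under $p$-toral subgroups of $U(n)$ bear on its Bredon homology \cite{ADL16,ADL19}. Its fixed points under arbitrary closed subgroups appear in the rank filtration of global equivariant $K$-theory \cite{HO}.

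\begin{definition}[\cite{BJLSW}]
A closed subgroup $H\subseteq U(n)$ is \emph{problematic} if $(\Lcal_n)^H$ is not contractible.
\end{definition}

For $\Pcal_n$, Arone and Brantner \cite{AB} expressed the fixed points of every subgroup of $\Sigma_n$ in terms of subgroup posets. For $\Lcal_n$, earlier work concentrates on $p$-toral groups \cite{BJLSW1,BJLSW,AL}. Let $S^1$ be the center of $U(n)$, and let $\Gamma_k\subseteq U(p^k)$ be the standard irreducible subgroup with $\Gamma_k/S^1\cong(\ZZ/p)^{2k}$. The main theorem of \cite{BJLSW} concerns $p$-toral groups $H\supseteq S^1$ and $n=mp^k$ with $p\nmid m$. It asserts that $H$ is problematic exactly when either $m=1$ and $H$ is subconjugate to $\Gamma_k$, or $m$ is a prime power and $H$ is conjugate to a coisotropic subgroup of $\Gamma_k$.

In this paper we remove the hypothesis that $H$ is $p$-toral. We also find that the list just quoted omits some subgroups, the first of them in $U(12)$.

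To state the result, let $\psi$ be the character of a representation of a compact Lie group $H$. We define a finite category $\Ical(\psi)$. Its objects are the pairs $(K,\theta)$, where $K$ is a proper open subgroup of $H$ and $\theta$ is a character of $K$ with $\Ind_K^H\theta=\psi$. A morphism $(K,\theta)\to(K',\theta')$ is a coset $K'h$ such that $hKh^{-1}\subseteq K'$ and the conjugate character ${}^h\theta$ induces $\theta'$. Morphisms compose by multiplication. Let $\Ical^{\mathrm{red}}(\psi)$ be the full subcategory on which $\theta$ is reducible, and put
\[
\Bcal(\psi)=
\begin{cases}
|\Ical(\psi)| & \text{if $\psi$ is irreducible,}\\
|\Ical(\psi)|\,/\,|\Ical^{\mathrm{red}}(\psi)| & \text{if $\psi$ is reducible.}
\end{cases}
\]
Here $Y/\emptyset=Y_+$, and the empty space is neither contractible nor acyclic.

\begin{theorem}\label{thm: classification}
Let $H$ be any closed subgroup of $U(n)$, with character $\chi$.
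\begin{enumerate}
\item The space $(\Lcal_n)^H$ is mod $p$ acyclic if and only if $\Bcal(\chi/p^k)$ is mod $p$ acyclic for every $k\geq0$ such that $\chi/p^k$ is a character.
\item The group $H$ is problematic if and only if either $\Bcal(\chi)$ is not contractible, or there is a prime power $p^k>1$ such that $\chi/p^k$ is a character and $\Bcal(\chi/p^k)$ is not mod $p$ acyclic.
\end{enumerate}
\end{theorem}

The proof has two parts. We filter the suspension of $(\Lcal_n)^H$ so that there is one quotient for each $m$ such that $\chi/m$ is a character, built from $\Lcal_m$ and the systems of imprimitivity of $\chi/m$ (Theorem~\ref{thm: filtration}). We then use Smith theory to show that these quotients cannot cancel one another completely (Proposition~\ref{prop: propagation}).

When $\pi_0H$ is solvable, the topology can be removed from the criterion. Theorem~\ref{thm: solvable} decides whether such a group is problematic by a recursion that uses only complements and induced characters. For nilpotent groups the recursion has a closed solution.

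\begin{theorem}\label{thm: nilpotent}
Suppose that $S^1\subseteq H\subseteq U(n)$ and that $\Hb=H/S^1$ is finite and nilpotent. Then $H$ is problematic if and only if $\Hb$ is abelian of squarefree exponent, the character of $H$ vanishes off $S^1$, and $n/\gcd(n,|\Hb|)$ is $1$ or a prime power.
\end{theorem}

The $p$-toral case is the corrected form of \cite[Theorem~1.2]{BJLSW}. The coisotropy condition there has to be replaced by a condition on the order.

\begin{corollary}\label{cor: p-toral}
Let $n=mp^k$ with $p\nmid m$, and let $\Gamma_k$ act on $\CC^n=\CC^{p^k}\otimes\CC^m$ through the first factor. A $p$-toral subgroup $H\supseteq S^1$ of $U(n)$ is problematic if and only if it is subconjugate to $\Gamma_k$ and either
\begin{enumerate}
\item $m=1$, or
\item $m$ is a prime power and $|H/S^1|\geq p^k$.
\end{enumerate}
\end{corollary}

We also determine the fixed point spaces of all $p$-toral groups. Let $\Delta_t=(\ZZ/p)^t$. A subgroup of $\Gamma_k$ that contains $S^1$ has the form $\Gamma_s\times\Delta_t$, and it acts on $\CC^n=\CC^{p^s}\otimes\CC[\Delta_t]\otimes\CC^r$ through the first two factors \cite[Sections 7 and 8]{BJLSW}. Its centralizer is $C=U(r)^{p^t}$. If $p^j$ divides $r$, embed $\Gamma_j\otimes U(r/p^j)\subseteq U(r)$ diagonally in $C$, and let
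\[
J_j=\bigl(\Gamma_j\otimes U(r/p^j)\bigr)\times\Delta_t\subseteq C .
\]
The group $J_j$ acts on $\Lcal_{r/p^j}$ through its quotient $PU(r/p^j)$. We write $Y^\diamond$ for the unreduced suspension of $Y$.

\begin{theorem}\label{thm: homotopy type}
If $n=rp^{s+t}$ and $s+t\geq1$, then
\[
(\Lcal_n)^{\Gamma_s\times\Delta_t}\simeq
\bigvee_{\substack{0\leq j\leq s\\ p^j\mid r}}\ \bigvee_{a_j}\
\Sigma^{s+t+j-1}\Bigl(C_+\wedge_{J_j}\Lcal_{r/p^j}^{\diamond}\Bigr),
\]
where the numbers $a_j$ of summands are given by
\[
\sum_j a_jx^j=p^{\,s^2+2st+\binom t2}\prod_{i=0}^{s-1}\bigl(1+p^{2i}x\bigr).
\]
\end{theorem}

The case $t=0$, $r=1$ is due to Arone and Lesh \cite[Theorem~1.2]{AL}. The case $s=0$, $r=1$ is their Conjecture~1.8, because the suspended Tits building of $GL_t(\FF_p)$ is a wedge of $p^{\binom t2}$ spheres of dimension $t-1$. They derived that conjecture from a branching conjecture \cite[Conjecture~1.6]{AL}, which by \cite{Ar} holds stably after the action is made free. We prove it as well. Let $U(n-1)$ be the stabilizer of $(1,\dots,1)\in\CC^n$, and let $\bar\rho_n$ be the reduced real permutation representation of $\Sigma_n\subseteq U(n-1)$.

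\begin{theorem}\label{thm: branching}
For $n\geq2$ there is a $U(n-1)$-equivariant homotopy equivalence
\[
\Lcal_n\simeq U(n-1)_+\wedge_{\Sigma_n}\bigl(\Pcal_n^\diamond\wedge S^{\bar\rho_n}\bigr).
\]
\end{theorem}

For nonsolvable $\pi_0H$, Theorem~\ref{thm: classification} is a criterion rather than a list; Example~\ref{ex: regular} shows that the subgroup lattice of every finite group enters the answer. We do not know whether the filtration of Theorem~\ref{thm: filtration} always splits.

\medskip

The paper has three parts. In the first, Section~\ref{sec: normal} collects tools, Section~\ref{sec: filtration} constructs the filtration, and Section~\ref{sec: proof} proves Theorem~\ref{thm: classification}. In the second, Section~\ref{sec: solvable} treats solvable groups, and Section~\ref{sec: p-toral} treats nilpotent and $p$-toral groups and locates the error in \cite[Theorem~9.2]{BJLSW}. The results that we quote from that paper all precede its Section~9. The last part, Section~\ref{sec: branching}, proves Theorem~\ref{thm: branching}.

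\bigskip

\noindent{\bf Definitions, Notation, and Terminology}\\
\indent
Subgroups are closed, and prime powers are greater than $1$. Representations are nonzero, finite-dimensional, and unitary, but need not be faithful. As in \cite{BJLSW}, \emph{polytypic} means not isotypic. If $S^1\subseteq H\subseteq U(V)$, then $\Hb=H/S^1$.

We write $\Lcal(V)$ for the poset of proper orthogonal decompositions of $V$, with $\lambda\leq\mu$ if $\lambda$ refines $\mu$, and $\one$ for the decomposition with one component. A poset and its nerve have the same name.

We regard $Y^\diamond$ as the mapping cone of $Y_+\to S^0$, so that $\emptyset^\diamond=S^0$. For a pointed $G$-space $Y$, we put $Y_{hG}=EG_+\wedge_GY$. The stabilizer of $\lambda$ in $G$ is $G_\lambda$.

\section{Normal subgroups and transitive decompositions}\label{sec: normal}

This section explains how a normal subgroup divides a fixed point space into two manageable parts. Throughout, $V$ is a representation of a compact Lie group $H$, and $X=\Lcal(V)^H$. We write $C=C(V)$ for the group of $H$-equivariant isometries of $V$, and $PC=C/S^1$. Being a product of unitary groups, $C$ is connected.

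We begin with what is known when $H$ is trivial. The homological statement below is due to Arone (\cite[Theorem~4]{Ar}; see also \cite[Proposition~9.6]{AL07}). For the rest, see \cite[Section~3]{BJLSW}.

\begin{proposition}\label{prop: Lm}
We have $\Lcal_1=\emptyset$ and $\Lcal_2\cong\mathbb{R}P^2$, and $\Lcal_m$ is simply connected for $m\geq3$. For $m>1$, the space $\Lcal_m$ is mod $p$ acyclic if and only if $m$ is not a power of $p$, and it is contractible if $m$ is not a prime power.
\end{proposition}

Let $G$ be a compact Lie group. A \emph{finite $G$-poset} is a topological poset with a $G$-action whose strict chains form a finite disjoint union of orbits. Its nerve is a finite $G$-CW complex. Equivariant order-preserving maps of finite $G$-posets are continuous, and two such maps with $f\leq g$ are equivariantly homotopic. The poset $X$ is a finite $C$-poset, since the $H$-fixed points of a $U(V)$-orbit form a compact manifold whose components are $C$-orbits \cite[Lemma~4.6]{BJLSW}.

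\begin{lemma}\label{lem: attach}
If $Y$ is a finite $G$-poset and $\lambda\in Y$, then $Y$ is the homotopy pushout of
\[
Y\setminus G\lambda\longleftarrow G\times_{G_\lambda}(Y_{<\lambda}*Y_{>\lambda})\longrightarrow G/G_\lambda .
\]
\end{lemma}

\begin{proof}
Chains have bounded length, so distinct elements of an orbit are incomparable. Thus a chain meets $G\lambda$ at most once, and the chains through $\lambda$ span the cone on $Y_{<\lambda}*Y_{>\lambda}$.
\end{proof}

\begin{lemma}\label{lem: bundle}
Let $Y$ be a pointed $G$-CW complex, and let $P$ be a principal $G$-bundle over a connected CW complex.
\begin{enumerate}
\item If $Y$ is contractible, acyclic, or mod $p$ acyclic, then so is $P_+\wedge_GY$.
\item If $G$ acts trivially on the homology of $Y$, then $Y$ and $P_+\wedge_GY$ have the same lowest nonzero reduced homology group, with coefficients in $\ZZ$ or $\FF_p$.
\item If $G$ is connected and $Y_{hG}$ is contractible, then $Y$ is contractible.
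\end{enumerate}
\end{lemma}

\begin{proof}
The space $P_+\wedge_GY$ is obtained from a bundle with fiber $Y$ by collapsing a section. If $Y$ is contractible, the section is an equivalence. The homological statements follow from the relative Serre spectral sequence. In (3), $Y$ is acyclic by (2), and $\pi_1Y\cong\pi_1(Y_{hG})$ because $BG$ is simply connected and the bundle has a section.
\end{proof}

Let $N\triangleleft H$. We write $X_N\subseteq X$ for the poset of decompositions whose components are not permuted transitively by $N$, and $X_N^{\mathrm{st}}\subseteq X_N$ for the poset of those whose components are all $N$-invariant.

If $N$ is isotypic, write $V=W\otimes M$, where $N$ acts irreducibly on $W$ and trivially on $M$. Each $h\in H$ normalizes $\End(W)\otimes1$, so it acts as $h_W\otimes h_M$, with unitary factors that are unique up to scalars. Let $H_M\subseteq U(M)$ be the group of all possible $h_M$. The next lemma is essentially \cite[Section~4]{BJLSW}.

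\begin{lemma}\label{lem: nontransitive}
The space $X_N$ deformation retracts to $X_N^{\mathrm{st}}$. If $N$ is polytypic, then $X_N^{\mathrm{st}}$ is contractible. If $N$ is isotypic, then $X_N^{\mathrm{st}}\cong\Lcal(M)^{H_M}$. The homotopies commute with all isometries that normalize the images of $H$ and $N$.
\end{lemma}

\begin{proof}
Let $\lambda/N$ be obtained by summing the components in each $N$-orbit. It is $H$-fixed because $N$ is normal, and $\lambda\leq\lambda/N$ gives the deformation retraction. For $\lambda\in X_N^{\mathrm{st}}$, splitting each component into its $N$-isotypic summands gives a common refinement of $\lambda$ and the isotypic decomposition of $V$. If the latter is proper, we obtain a contraction. In the isotypic case, the $N$-invariant subspaces are the subspaces $W\otimes M'$ with $M'\subseteq M$.
\end{proof}

Call an $H$-fixed decomposition $\lambda$ \emph{transitive} if $H$ permutes its components transitively. Let $F$ be a component, and let $K$ be its stabilizer. Then $K$ is open and $V=\Ind_K^HF$. Conversely, every way of inducing the character of $V$ from an open subgroup comes from a transitive decomposition. We will use three standard facts.
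\begin{itemize}
\item Intersection with $F$ gives an isomorphism $X_{<\lambda}\cong\Lcal(F)^K$.
\item The $H$-fixed coarsenings of $\lambda$ correspond to the subgroups between $K$ and $H$.
\item If $F'$ is a component of a transitive decomposition and also has stabilizer $K$, then every $K$-isometry $F\to F'$ extends uniquely to an element of $C$.
\end{itemize}
We write $K_F$ for the image of $K$ in $U(F)$.

For the rest of the section, suppose that $S^1\subseteq H\subseteq U(V)$. A \emph{symmetry group} of $X$ is a compact Lie group $D$ with a homomorphism to the centralizer of $\Hb$ in $PU(V)$ whose image contains $PC$. Such a group acts on $X$, making it a finite $D$-poset. A \emph{complement} of a normal subgroup $N\supseteq S^1$ is a subgroup $K$ with $KN=H$ and $K\cap N=S^1$. The following is an analogue of the complementation formula of Bj\"orner and Walker \cite{BW}.

\begin{proposition}\label{prop: complement}
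Suppose that $E=N/S^1$ is a finite abelian minimal normal subgroup of $\Hb$, and let $D$ be a symmetry group of $X$.
\begin{enumerate}
\item The set $X\setminus X_N$ consists of the transitive decompositions $\lambda$ for which $K$ is a complement of $N$. If $X_{<\lambda}$ is contractible for all of them, then $X_N\to X$ is a homotopy equivalence.
\item For such $\lambda$, the group $D_\lambda$ acts on $X_{<\lambda}\cong\Lcal(F)^{K_F}$ as a symmetry group. If $\Kb$ centralizes no nontrivial element of $E$, then $D_\lambda$ stabilizes $F$.
\item There is a cofiber sequence of $D$-spaces
\[
\bigvee_\lambda D_+\wedge_{D_\lambda}X_{<\lambda}^\diamond\longrightarrow X_N^\diamond\longrightarrow X^\diamond,
\]
where $\lambda$ runs over representatives of the $D$-orbits in $X\setminus X_N$.
\item If $N$ is abelian, then $X$ is $D$-equivalent to the wedge in (3).
\end{enumerate}
\end{proposition}

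\begin{proof}
If $\lambda\notin X_N$, then $KN=H$. Hence $(K\cap N)/S^1$ is normal in $\Hb$. It is not $E$, because $\lambda$ is proper, so $K$ is a complement. The converse is clear.

All elements of $X\setminus X_N$ therefore have $|E|$ components. This set is closed under coarsening, so its elements are maximal in $X$. By Lemma~\ref{lem: attach}, $X$ is the homotopy pushout of
\[
X_N\longleftarrow\coprod_\lambda D\times_{D_\lambda}X_{<\lambda}\longrightarrow\coprod_\lambda D/D_\lambda .
\]
This gives (1), and it identifies $X/X_N$ with the wedge in (3). To obtain the cofiber sequence, map the diagram to $*\leftarrow\coprod D/D_\lambda\xrightarrow{=}\coprod D/D_\lambda$ and take mapping cones. If $N$ is abelian, it is polytypic because it is not scalar, and (4) follows from Lemma~\ref{lem: nontransitive}.

For (2), let $d\in D_\lambda$. There is a unique $e_d\in E$ with $e_ddF=F$. Since $D$ centralizes $E$, the map $d\mapsto(e_dd)|_F$ is a homomorphism to $PU(F)$. It gives the action on $X_{<\lambda}$, because $E$ acts trivially on $X$. Both $d$ and $e_dd$ normalize $\Kb$, so $[e_d,\Kb]\subseteq E\cap\Kb=1$. Thus $e_d$ and $e_dd$ centralize $\Kb$. The image contains $PC(F)$ because $K$-isometries of $F$ extend to $C$.
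\end{proof}

\section{Filtering by multiplicity}\label{sec: filtration}

Our goal in this section is to assemble $X^\diamond$ from the spaces $\Lcal_m$ and from transitive decompositions with irreducible components.

Let $T\subseteq X$ be the poset of proper transitive decompositions, and let $\hat T=T\cup\{\one\}$. We call $\lambda\in\hat T$ irreducible, reducible, isotypic, or polytypic if the $K$-representation $F$ has that property. The reducible elements of $T$ form an upward closed subposet $R$. Put
\[
\Lambda(V)=
\begin{cases}
T^\diamond & \text{if $V$ is irreducible,}\\
\Sigma(T/R) & \text{if $V$ is reducible.}
\end{cases}
\]
In both cases, $\Lambda(V)$ is the one-point compactification of the union of the open simplices of $\hat T$ that begin at an irreducible element and end at $\one$.

\begin{theorem}\label{thm: filtration}
Up to homotopy, $X^\diamond$ has a finite filtration with one quotient $Q_m$ for each $m\geq1$ such that $V\cong V_m\otimes\CC^m$ for some representation $V_m$ of $H$. The quotients are
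\[
Q_m\simeq C_+\wedge_{C(V_m)\otimes U(m)}\bigl(\Lambda(V_m)\wedge\Lcal_m^\diamond\bigr).
\]
\end{theorem}

We first replace $X$ by a smaller model. Let $\Scal=X_H^{\mathrm{st}}$. For $\lambda\in\hat T$, let $\Scal_\lambda\subseteq\Scal$ consist of the decompositions whose orthogonal projections preserve every component of $\lambda$. Then $\Scal_\lambda$ is closed under coarsening, it grows with $\lambda$, and $\Scal_{\one}=\Scal$.

The $H$-endomorphisms of $V$ that preserve every component of $\lambda$ form an algebra isomorphic to $\End_K(F)$. Hence $\Scal_\lambda$ is the poset of proper decompositions of $F$ into $K$-invariant subspaces. By Lemma~\ref{lem: nontransitive},
\begin{equation}\label{eq: S lambda}
\begin{aligned}
\Scal_\lambda&\simeq * &&\text{if $\lambda$ is polytypic,}\\
\Scal_\lambda&\cong\Lcal_m &&\text{if $F$ is a sum of $m$ copies of an irreducible.}
\end{aligned}
\end{equation}

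Let $X'$ be the subcomplex of the join $\Scal*T$ consisting of $\Scal$ and the simplices $\rho*\sigma$, where $\sigma$ is a nonempty chain in $T$ and $\rho$ is a possibly empty chain in $\Scal_{\min\sigma}$. If we reverse the order on $\Scal$, then $X'$ is the nerve of a finite $C$-poset, so Lemma~\ref{lem: attach} applies to it.

\begin{lemma}\label{lem: model}
There is a homotopy equivalence $X\to X'$.
\end{lemma}

\begin{proof}
Send $\mu\in X_H$ to $\mu/H$, and use the identity on $T$. This defines a simplicial map $X\to\Scal*T$ with image in $X'$. It restricts to an equivalence $X_H\to\Scal$.

Attach the $C$-orbits of $T$ to both sides in order of increasing number of components. When $\lambda$ is attached, the map of links is
\[
(X_H\cap X_{<\lambda})*T_{>\lambda}\longrightarrow\Scal_\lambda*T_{>\lambda}.
\]
This is an equivalence by Lemma~\ref{lem: nontransitive}, applied to $K\triangleleft K$ acting on $F$. The result follows from Lemma~\ref{lem: attach} by induction.
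\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: filtration}]
Form $(X')^\diamond$ by taking the cone on $X'$ with apex $\one$ and collapsing $X'$. Away from the basepoint, it is the union of the open simplices $\rho*\sigma$ for which $\sigma$ is a chain in $\hat T$ ending at $\one$ and $\rho$ is a chain in $\Scal_{\min\sigma}$.

If $A\subseteq\hat T$ is $C$-invariant and upward closed, then the basepoint and the simplices with $\min\sigma\in A$ form a subcomplex $\langle A\rangle$. For two such sets $A'\subseteq A$, write $\langle A\setminus A'\rangle=\langle A\rangle/\langle A'\rangle$. With $\sigma$ fixed, the union of the open simplices $\rho*\sigma$ is the product of the open simplex $\sigma$ and the open cone on $\Scal_{\min\sigma}$. For a single orbit we therefore have
\[
\langle C\lambda\rangle\cong C_+\wedge_{C_\lambda}\bigl(\Scal_\lambda^\diamond\wedge Y_\lambda\bigr),
\]
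where $Y_\lambda$ is the one-point compactification of the union of the open simplices from $\lambda$ to $\one$. By \eqref{eq: S lambda}, this space is contractible when $\lambda$ is polytypic.

Let $g(\lambda)$ be the greatest common divisor of the multiplicities of the irreducible constituents of $F$. Since induction is additive, $\lambda\leq\lambda'$ implies that $g(\lambda)$ divides $g(\lambda')$. In particular, $V_m$ exists whenever $m$ is a value of $g$. We filter by the subcomplexes $\langle\{g\geq m\}\rangle$, so that $Q_m=\langle\{g=m\}\rangle$.

If $g(\lambda)=m$, then $F\cong F'\otimes\CC^m$, and $\lambda$ is polytypic exactly when $F'$ is reducible. Hence the polytypic elements are upward closed in $\{g=m\}$. They give a subcomplex of $Q_m$, which is contractible by induction over its orbits. Thus $Q_m\simeq\langle A_m\rangle$, where $A_m$ is the set of isotypic elements with $g=m$.

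Fix an isomorphism $V\cong V_m\otimes\CC^m$. Let $A_m^0\subseteq A_m$ consist of the decompositions $\nu\otimes\CC^m$, where $\nu$ is an irreducible transitive decomposition of $V_m$, not necessarily proper. Every $C$-orbit in $A_m$ meets $A_m^0$, because $\Ind_K^HF'$ has the same character as $V_m$.

For an element of $A_m^0$, the algebra of $H$-endomorphisms that preserve all components is $1\otimes\End(\CC^m)$. An element of $C$ that takes one member of $A_m^0$ to another normalizes this algebra, and so lies in $C(V_m)\otimes U(m)$. Hence
\begin{equation}\label{eq: induced}
A_m\cong C\times_{C(V_m)\otimes U(m)}A_m^0 .
\end{equation}
Finally, $\Scal_{\nu\otimes\CC^m}=V_m\otimes\Lcal_m$ does not depend on $\nu$, and the coarsenings of $\nu\otimes\CC^m$ correspond to those of $\nu$. The open simplices with $\min\sigma\in A_m^0$ therefore compactify to $\Lambda(V_m)\wedge\Lcal_m^\diamond$, and \eqref{eq: induced} gives the formula for $Q_m$.
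\end{proof}

\section{Proof of the classification theorem}\label{sec: proof}

Two ingredients remain. The first relates $\Lambda(V)$ to the finite category $\Ical(\chi)$, where $\chi$ is the character of $V$.

\begin{proposition}\label{prop: finite model}
If $V$ is irreducible, then $\Bcal(\chi)\simeq T=X$. If $V$ is reducible, then $\Bcal(\chi)\simeq(T/R)_{hPC}$. In either case, $\Bcal(\chi)$ is mod $p$ acyclic if and only if $\Lambda(V)$ is.
\end{proposition}

\begin{proof}
For each $\lambda\in T$, choose a component $F_\lambda$. Its stabilizer and character form an object $(K_\lambda,\theta_\lambda)$ of $\Ical=\Ical(\chi)$. If $c\in PC$ and $c\lambda\leq\lambda'$, then
\begin{equation}\label{eq: coset}
\{h\in H\mid hcF_\lambda\subseteq F_{\lambda'}\}
\end{equation}
is a morphism $(K_\lambda,\theta_\lambda)\to(K_{\lambda'},\theta_{\lambda'})$. It is locally constant in $c$, and it respects composition because $C$ commutes with $H$.

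Let $T_d$ be the space of chains $\lambda_0\leq\dots\leq\lambda_d$ in $T$. Let $\Gcal_d$ be the groupoid whose objects are these chains, with the discrete topology, and whose morphism spaces are $\{c\in PC\mid c\sigma=\sigma'\}$. Let $\Ical_d$ be the groupoid of functors $[d]\to\Ical$ and natural isomorphisms. Using \eqref{eq: coset}, we get maps of simplicial spaces
\[
EPC\times_{PC}T_d\longleftarrow B\Gcal_d\longrightarrow B\Ical_d .
\]
The left map is an equivalence, since on the orbit of $\sigma$ both sides are classifying spaces for its stabilizer.

Each of the three spaces is a disjoint union of two parts, according to whether the first term of the chain is irreducible or reducible, and the reducible parts form simplicial subspaces. We claim that $\Gcal_d\to\Ical_d$ is an equivalence of discrete groupoids on the irreducible parts.

For $d=0$, it is essentially surjective because every object of $\Ical$ comes from a transitive decomposition. Given an isomorphism $K_{\lambda'}h$ of irreducible objects, Schur's lemma provides a $K_{\lambda'}$-isometry $hF_\lambda\to F_{\lambda'}$ that is unique up to a scalar. Its extension is the unique element of $PC$ over $K_{\lambda'}h$. For general $d$, both groupoids are equivalent to the groupoid of first terms equipped with a chain of subgroups $K\subseteq K_1\subseteq\dots\subseteq K_d\subsetneq H$. The claim follows.

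The realization of $d\mapsto B\Ical_d$ is equivalent to $|\Ical|$, since for every $k$ the category of strings of $k$ isomorphisms in $\Ical$ is equivalent to $\Ical$. In the same way, the reducible part realizes to $|\Ical^{\mathrm{red}}|$. If $V$ is reducible, we collapse the reducible parts and realize to get $(T/R)_{hPC}\simeq\Bcal(\chi)$. If $V$ is irreducible, then $PC$ is trivial, $T=X$, and the reducible parts are empty, so $T\simeq\Bcal(\chi)$. The last assertion follows from Lemma~\ref{lem: bundle}.
\end{proof}

The second ingredient prevents complete cancellation in the filtration. As in \cite[Section~10]{BJLSW}, we detect homology by finding it in a smaller fixed point space.

\begin{proposition}\label{prop: propagation}
If $\Lcal(V)^H$ is not mod $p$ acyclic, then neither is $\Lcal(V\otimes\CC^p)^H$.
\end{proposition}

\begin{proof}
We may assume that $S^1\subseteq H\subseteq U(V)$. The group $\Gamma_1\subseteq U(p)$ is generated by $S^1$, a diagonal matrix, and a matrix $a$ that permutes the standard basis cyclically. The $p$-group $\Gamma_1/S^1$ acts on the finite complex $\Lcal(V\otimes\CC^p)^H$, with fixed points
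\[
Y=\Lcal(V\otimes\CC^p)^{H\otimes\Gamma_1}.
\]
By Smith theory, it is enough to show that $Y$ is not mod $p$ acyclic.

Apply Proposition~\ref{prop: complement}(4) to the abelian normal subgroup of $H\otimes\Gamma_1$ generated by $S^1$ and $1\otimes a$. The centralizer of $H\otimes\Gamma_1$ is $C\otimes1$, so we can take $D=PC$. Let $\lambda$ have the components $V\otimes\ell$, where $\ell$ runs over the coordinate lines. Then $1\otimes a$ is transitive on $\lambda$, the group $D$ fixes $\lambda$, and $Y_{<\lambda}\cong\Lcal(V)^H$. Hence $(\Lcal(V)^H)^\diamond$ is a wedge summand of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: classification}]
Let $V=\CC^n$. The group $C(V_m)\otimes U(m)$ is connected. By Lemma~\ref{lem: bundle}, the K\"unneth theorem, and Propositions~\ref{prop: Lm} and~\ref{prop: finite model}, the quotient $Q_m$ fails to be mod $p$ acyclic exactly when
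\begin{equation}\label{eq: bad m}
m=p^k\text{ for some }k\geq0,\quad\text{and }\Bcal(\chi/m)\text{ is not mod $p$ acyclic.}
\end{equation}
If no $m$ satisfies \eqref{eq: bad m}, then $X$ is mod $p$ acyclic by Theorem~\ref{thm: filtration}. Otherwise, let $m=p^k$ be the largest one that does. In the filtration for the representation $V_m$, the quotient with index $1$ is then the only one that is not mod $p$ acyclic. So $\Lcal(V_m)^H$ is not mod $p$ acyclic, and $k$ applications of Proposition~\ref{prop: propagation} show the same for $X$. This proves (1).

For (2), the irreducible case is Proposition~\ref{prop: finite model}, so let $V$ be reducible. By (1), we may assume that $\Bcal(\chi/p^k)$ is mod $p$ acyclic for every prime power $p^k$ for which it is defined. We must show that $X$ is contractible if and only if $\Bcal(\chi)$ is.

Let $X''\subseteq X'$ be the subcomplex spanned by $\Scal$ and $R$. Since $\Scal_\lambda$ is empty for irreducible $\lambda$, we have $X'/X''=T/R$. By Lemma~\ref{lem: bundle} and Proposition~\ref{prop: finite model}, this space is contractible if and only if $\Bcal(\chi)$ is. It therefore suffices to prove that $X''$ is contractible.

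The space $(X'')^\diamond=\langle R\cup\{\one\}\rangle$ has a filtration whose quotients are the $Q_m$ with $m>1$ and the contractible polytypic part of $Q_1$. By our assumption, these are mod $p$ acyclic for every $p$. Hence the finite complex $X''$ is acyclic.

To compute its fundamental group, build $X''$ from $\Scal$ by attaching the orbits of $R$, coarsest first. The links $\Scal_\lambda*T_{>\lambda}$ are nonempty and connected, by \eqref{eq: S lambda} and Proposition~\ref{prop: Lm}. Lemma~\ref{lem: attach} and the Van Kampen theorem show that $\pi_1\Scal\to\pi_1X''$ is onto.

The space $\Scal$ is simply connected unless $V=W\otimes\CC^2$ with $W$ irreducible. In that case $\Bcal(\chi/2)$ is mod $2$ acyclic, and in particular nonempty. So $W$ has a proper transitive decomposition $\nu$. The complex $X''$ contains the cone on $\Scal$ with apex $\nu\otimes\CC^2$, and again $\pi_1X''$ is trivial.
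\end{proof}

\begin{example}
If $H$ is problematic, then $\chi=m\Ind_K^H\theta$, where $K$ is open, $\theta$ is irreducible, and $m$ is $1$ or a prime power. Indeed, otherwise every space $\Bcal$ in Theorem~\ref{thm: classification} is a point. Conversely, if $\chi=m\theta$ with $m$ as above and $\theta$ irreducible and primitive, then $H$ is problematic, because $\Bcal(\theta)$ is empty.
\end{example}

\begin{example}\label{ex: regular}
Let a finite group $G\neq1$ act by its regular representation. No $\chi/m$ with $m>1$ is a character. By Frobenius reciprocity, the only irreducible object of $\Ical(\chi)$ has $K=1$, and its automorphism group is $G$. Hence $\Bcal(\chi)\simeq(S(G)^\diamond)_{hG}$, where $S(G)$ is the poset of proper nontrivial subgroups with the conjugation action. The group $G$ is problematic if and only if this space is not contractible.
\end{example}

\section{Solvable subgroups}\label{sec: solvable}

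In this section we give an algebraic test for groups with solvable $\pi_0H$. The identity component $H_0$ stabilizes every component of an $H$-fixed decomposition. By Lemma~\ref{lem: nontransitive}, $X$ is contractible if $H_0$ is polytypic. Otherwise $X\cong\Lcal(M)^{H_M}$, where $H_M/S^1$ is a quotient of $\pi_0H$. So we may assume that $S^1\subseteq H\subseteq U(V)$ and that $\Hb$ is finite and solvable.

If $\Hb=1$, then $H$ is problematic exactly when $\dim V$ is $1$ or a prime power. Otherwise, choose a minimal normal subgroup $E=N/S^1$ of $\Hb$ by the following rule:
\begin{quote}
Take $N$ abelian if possible. If that is not possible, take $E$ inside the last nontrivial term of the derived series of $\Hb$.
\end{quote}
The group $E$ is an elementary abelian $p$-group for some $p$.

If $N$ is nonabelian, then minimality forces the commutator form on $E$ to be nondegenerate. Then $N\cong\Gamma_s$ for some $s\geq1$, and $V=W\otimes M$ with $W$ the standard representation. Recall that coset representatives for $N/S^1$ form an orthogonal basis of $\End(W)$, and that $E$ is its own centralizer in $PU(W)$.

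\begin{theorem}\label{thm: solvable}
With $N$ chosen as above, $H$ is problematic if and only if at least one of the following holds.
\begin{enumerate}
\item There are a complement $K$ of $N$ and a representation $F$ of $K$ such that $V\cong\Ind_K^HF$ and $K_F\subseteq U(F)$ is problematic.
\item The group $N$ is nonabelian and $H_M\subseteq U(M)$ is problematic.
\end{enumerate}
Moreover, $X$ is contractible if it is acyclic.
\end{theorem}

Both alternatives lower the order of $\Hb$, so the test terminates. It is modeled on the analysis of subgroup lattices of solvable groups by Kratzer and Th\'evenaz \cite{KT}. The extra difficulty here is that, for nonabelian $N$, the contributions of (1) and (2) might cancel. The next lemma excludes this. Its first part uses anisotropic symplectic modules, a standard tool in the character theory of solvable groups (compare \cite{Dade}).

\begin{lemma}\label{lem: Weil}
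Suppose that $N$ is nonabelian, and let $K$ be a complement of $N$.
\begin{enumerate}
\item If $p=2$, then the projective action of $K$ on $W$ fixes a proper decomposition.
\item If $p$ is odd, then either the same conclusion holds, or some $\tau\in U(W)\otimes1$ normalizes $H$ and $N$ and takes $K$ to a subgroup that is not $H$-conjugate to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Q=\Hb^{(j)}$ be the last nontrivial derived subgroup. By the choice of $N$, the commutator form on the abelian group $Q$ has no nontrivial $H$-invariant isotropic subgroup. Hence it is nondegenerate on every invariant subgroup, and $Q$ is a semisimple module with $Q=E\times E^\perp$.

We claim that $E^\perp$ has no submodule isomorphic to $E$. If it did, then $Q$ would contain an orthogonal sum $(E,b)\perp(E,b')$ of two invariant alternating forms over $\FF_2$. The ring $\End_H(E)$ is a finite field of characteristic $2$, on which taking adjoints with respect to $b$ is an automorphism. We have $b'(x,y)=b(ax,y)$ for a self-adjoint element $a$ of this field. Its unique square root $c$ is also self-adjoint. Then
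\[
b(cx,cy)+b'(x,y)=2b(ax,y)=0,
\]
so the submodule $\{(cx,x)\}$ is isotropic, a contradiction.

Let $\pi\colon\Hb\to PU(W)$ be the projective action, and identify $E$ with $\pi(E)$. Since $\pi(Q)$ is abelian and contains $E$, it equals $E$. The intersection $\pi(\Kb)\cap E$ is invariant, so it is $1$ or $E$. If it is $E$, then $\pi(\Kb)=\pi(\Hb)$, and hence $\pi(\Kb^{(j)})=\pi(Q)=E$. Thus the module $Q\cap\Kb\cong Q/E\cong E^\perp$ maps onto $E$, which contradicts the claim.

It follows that $\pi(\Kb)$ acts faithfully and irreducibly on $E$. It is nontrivial because $E$ has rank at least $2$. A normal $2$-subgroup would have nonzero fixed points on $E$, so a minimal normal subgroup $A$ of $\pi(\Kb)$ is abelian of odd order. Commutators of lifts of elements of $A$ to $U(W)$ are scalars of odd order and determinant $1$. Since $\dim W$ is a power of $2$, they are trivial. The preimage of $A$ is therefore abelian and not scalar. Its isotypic decomposition of $W$ is proper and $K$-fixed.

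(2) Realize $W$ as the functions on $\FF_p^s$, and let $(\tau f)(x)=f(-x)$. We also write $\tau$ for $\tau\otimes1$. It normalizes $N$ and acts by $-1$ on $E$. For $h\in H$, the commutator $[\tau,h]=[\tau,h_W]\otimes1$ acts trivially on $E$, so it lies in $N$. Hence $\tau$ normalizes $H$.

Suppose that $\tau K\tau^{-1}$ is $H$-conjugate to $K$. Since $H=NK$, some $\tau'\in N\tau$ normalizes $K$. Then $[\tau',K]\subseteq N\cap K=S^1$, so $K$ permutes the eigenspaces of the nonscalar operator $\tau'$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: solvable}]
For a $D$-space $Y$, put $h^D_*(Y)=\widetilde H_*((Y^\diamond)_{hD};\ZZ)$. This vanishes if $Y$ is acyclic. We prove the theorem by induction on $|\Hb|$, together with the following statement:
\begin{equation}\label{eq: induction}
\text{if $H$ is problematic, then $h^D_*(X)\neq0$ for every symmetry group $D$.}
\end{equation}
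This statement implies the last assertion of the theorem. For $\Hb=1$ it follows from Proposition~\ref{prop: Lm} and Lemma~\ref{lem: bundle}(2), since $D$ acts through the connected group $PU(V)$.

Let $\Hb\neq1$, and let $D$ be a symmetry group. Commutation with an element of $D$ defines a homomorphism $\Hb\to S^1$. If $N$ is nonabelian, this homomorphism vanishes on $E=[E,\Hb]$. In that case $D$ acts through $1\otimes PU(M)$, as a symmetry group of $\Lcal(M)^{H_M}$.

Suppose first that (1) fails. Then $X_N\to X$ is an equivalence by Proposition~\ref{prop: complement}(1). By Lemma~\ref{lem: nontransitive}, $H$ is problematic if and only if (2) holds, and \eqref{eq: induction} follows from the same statement for $H_M$.

Now suppose that (1) holds, and let $\lambda$ be the corresponding decomposition. We must show that $h_*^D(X)\neq0$. By Proposition~\ref{prop: complement}(3), it is enough to show that the map
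\[
\phi\colon\bigoplus_{\lambda'}h_*^{D_{\lambda'}}(X_{<\lambda'})\longrightarrow h_*^D(X_N)
\]
is not injective. The summand indexed by $\lambda$ is nonzero, by Proposition~\ref{prop: complement}(2) and induction. If $N$ is abelian, the target is zero and we are done. Otherwise Lemma~\ref{lem: Weil} leaves two cases.

In the first case, $K$ fixes a proper decomposition $\beta$ of $W$. Since $E$ permutes the components of $\lambda$ simply transitively, the map
\[
\End(W)\otimes F\longrightarrow V,\qquad f\otimes u\longmapsto(f\otimes1)u
\]
is an isometric isomorphism for the normalized trace form. This identifies $V$ with $W\otimes W^*\otimes F$, where $N$ acts on the first factor and $K$ acts diagonally. By Proposition~\ref{prop: complement}(2), $D_\lambda$ stabilizes $F$. It commutes with $N$, so it acts on the last factor only.

Let $\beta^*$ be the decomposition of $W^*$ dual to $\beta$. If $\tilde\mu<\lambda$ corresponds to $\mu\in\Lcal(F)^K$, then in $X_N$ we have
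\[
\tilde\mu\ \leq\ W\otimes W^*\otimes\mu\ \geq\ W\otimes\beta^*\otimes\mu\ \leq\ W\otimes\beta^*\otimes F .
\]
So the inclusion $X_{<\lambda}\to X_N$ is $D_\lambda$-homotopic to a constant map, and $\phi$ vanishes on the summand indexed by $\lambda$.

In the second case, we have $\tau$ as in Lemma~\ref{lem: Weil}(2). It acts on the pair $(X,X_N)$, commutes with $D$, and fixes $X_N^{\mathrm{st}}$ pointwise. Hence $\phi\tau_*=\phi$. The decomposition $\tau\lambda$ is not in $D\lambda$, because $D$ normalizes $K$, while $\tau K\tau^{-1}$ is not conjugate to $K$. For a nonzero class $x$ in the summand indexed by $\lambda$, the class $x-\tau_*x$ is therefore a nonzero element of $\ker\phi$.
\end{proof}

\section{Nilpotent and $p$-toral subgroups}\label{sec: p-toral}

We now solve the recursion for nilpotent groups, and then follow the homotopy type through it for $p$-toral groups.

Call a group $H$ with $S^1\subseteq H\subseteq U(n)$ \emph{flat} if $\Hb$ is finite abelian of squarefree exponent and the character of $H$ vanishes off $S^1$. The preimage of the Sylow $p$-subgroup of $\Hb$ is then $\Gamma_s\times\Delta_t$, where $\Delta_t$ is the $p$-part of the radical of the commutator form \cite[Section~7]{BJLSW}. We call $(s,t)$ the \emph{type} of $H$ at $p$.

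Comparing characters shows that $\CC^n$ is a multiple of the tensor product, over all primes, of the standard representations of the groups $\Gamma_s$ and the regular representations of the groups $\Delta_t$. Thus a central extension with given types has a flat representation of dimension $n$ exactly when every $p^{s+t}$ divides $n$, and that representation is unique.

\begin{lemma}\label{lem: step}
Let $H\subseteq U(n)$ be flat, of type $(s,t)\neq(0,0)$ at $p$. Choose $E=N/S^1$ of order $p$, inside the radical if $t>0$. Then $N$ has $p^{2s+t-1}$ complements. For each complement $K$, the transitive decompositions with stabilizer $K$ and with $K_F$ flat form the following $C$-orbits.
\begin{enumerate}
\item If $t>0$, there is one orbit, and $K_F$ has type $(s,t-1)$.
\item If $t=0$, there is one orbit with $K_F$ of type $(s-1,0)$. If $p^{s+1}$ divides $n$, there is one more, with $K_F$ of type $(s-1,1)$.
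\end{enumerate}
The types at other primes are unchanged.
\end{lemma}

\begin{proof}
Complements correspond to the hyperplanes in $\FF_p^{2s+t}$ that do not contain a given line. They are normal in $H$. The $C$-orbits of transitive decompositions with stabilizer $K$ correspond to the $H$-orbits of characters of $K$ that induce $\chi$.

The kernel of $\Kb\to PU(F)$ lies in the radical of $\Kb$. It meets the radical of $\Hb$ trivially, because a central element of $H$ that is scalar on $F$ is scalar on $\CC^n$. If $t>0$, the radical of $\Kb$ lies in that of $\Hb$, so the kernel is trivial. If $t=0$, the $p$-part of the radical of $\Kb$ is a line $L$ that is not orthogonal to $E$, and the kernel is $1$ or $L$.

When the kernel is trivial, $F$ must be the flat representation of $K$ of dimension $n/p$. It exists under the stated divisibility conditions, and it induces $\chi$. When the kernel is $L$, the representation $F$ is determined by the scalar by which a fixed lift of a generator of $L$ acts. All $p$ possible values occur, and $E$ permutes them transitively. The sum of the resulting $p$ characters vanishes off $S^1$, so each of them induces $\chi$.
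\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: nilpotent}]
We use induction on $|\Hb|$, beginning with Proposition~\ref{prop: Lm}. Every central subgroup $E\subseteq\Hb$ of prime order has abelian preimage, and so can be used in Theorem~\ref{thm: solvable}.

Suppose that $H$ is problematic. Then every such $E$ has a complement $\Kb$, necessarily normal, with $\CC^n\cong\Ind_K^HF$ and $K_F$ problematic. In particular, no such $E$ lies in the Frattini subgroup. A nontrivial normal subgroup of a nilpotent group meets the center, so the Frattini subgroup is trivial and $\Hb$ is abelian of squarefree exponent.

Given $h\notin S^1$, choose $E$ inside the subgroup generated by its image. Then $h\notin K$, so $\chi(h)=0$. By induction, $\dim F=dm$, where $d$ divides $|\Kb|$ and $m$ is $1$ or a prime power. Hence $n/\gcd(n,|\Hb|)$ divides $m$.

Conversely, suppose that the three conditions hold, and apply Lemma~\ref{lem: step} at a prime $p$ dividing $|\Hb|$. If $t>0$ or $p^{s+1}\mid n$, we can pass to a flat $K_F$ in such a way that both $n$ and $|\Hb|$ are divided by $p$. Otherwise we pass to type $(s-1,0)$, and $n/\gcd(n,|\Hb|)$ is prime to $p$ both before and after the step. In each case this ratio is unchanged. So $K_F$ is problematic by induction, and hence so is $H$.
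\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: p-toral}]
If the torus $H_0$ is larger than $S^1$, then it is polytypic and $H$ is not problematic. Otherwise $\Hb$ is a finite $p$-group. Such a group $H$ is flat exactly when it is subconjugate to $\Gamma_k$ \cite[Lemma~8.1 and the proof of Theorem~8.3]{BJLSW}. The ratio in Theorem~\ref{thm: nilpotent} is $m$ if $|\Hb|\geq p^k$, and is $m$ times a positive power of $p$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: homotopy type}]
Apply Proposition~\ref{prop: complement}(4) with $D=PC$ and with $N$ as in Lemma~\ref{lem: step}. The summands for which $K_F$ is not flat are contractible, by Theorem~\ref{thm: nilpotent} and Lemma~\ref{lem: bundle}, and we discard them.

For each remaining $\lambda$ with $K_F\neq S^1$, Proposition~\ref{prop: complement}(2) lets us repeat the step for $X_{<\lambda}$, with the symmetry group $D_\lambda$. This expresses $X_{<\lambda}^\diamond$ equivariantly as the reduced suspension of a wedge. A symmetry group normalizes every complement and preserves types, so at each stage its orbits are exactly those listed in Lemma~\ref{lem: step}.

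We continue until the type is $(0,0)$. A sequence $\lambda_1>\dots>\lambda_d=\lambda$ of choices contributes the summand
\[
\Sigma^{d-1}\bigl(C_+\wedge_{C_\lambda}\Lcal(F)^\diamond\bigr),
\]
where $F$ is a component of $\lambda$. Here $C_\lambda$ fixes the whole sequence, because each $\lambda_i$ is obtained from $\lambda$ by summing over the orbits of a normal subgroup of $H$.

Suppose that a step of the form $(s',0)\to(s'-1,1)$ is used $j$ times. Then $d=s+t+j$ and $\dim F=r/p^j$, and the divisibility conditions in Lemma~\ref{lem: step} amount to $p^j\mid r$. Let $f_{s,t}(x)$ count the sequences, ignoring divisibility, with weight $x^j$. Then $f_{0,0}=1$ and
\[
f_{s,t}=p^{2s+t-1}f_{s,t-1}\quad(t>0),\qquad
f_{s,0}=p^{2s-1}\bigl(f_{s-1,0}+xf_{s-1,1}\bigr).
\]
Thus $f_{s,0}=p^{2s-1}(1+p^{2s-2}x)f_{s-1,0}$, and $f_{s,t}=\sum a_jx^j$.

It remains to identify $C_\lambda$. The stabilizer $K\subseteq H$ of $F$ acts on $F$ by a linear character $\theta$. Let $V'=\Ind_K^H\theta$, with its decomposition $\nu$ into lines. By \eqref{eq: induced}, we may take $\lambda=\nu\otimes\CC^{r/p^j}$ and $C_\lambda=\Omega\otimes U(r/p^j)$, where $\Omega$ is the stabilizer of $\nu$ in $C(V')=U(p^j)^{p^t}$. The action on $X_{<\lambda}\cong\Lcal_{r/p^j}$ is through the second factor.

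As in the proof of Proposition~\ref{prop: finite model}, $\Omega/S^1$ is the automorphism group of $(K,\theta)$, namely $\Kb^\perp/\Kb$. The isotropic subspace $\Kb$ has rank $s-j$ and meets the radical trivially. So $\Omega/S^1$ is elementary abelian of order
\[
p^{2j+t}=\dim\End_H(V').
\]
It permutes the lines of $\nu$ freely, so coset representatives are linearly independent, and $\Omega$ spans $\End_H(V')$. Hence $\Omega$ is irreducible on each multiplicity space $\CC^{p^j}$. It follows that $\Omega\cong\Gamma_j\times\Delta_t$ and that its center is the center $S^1\times\Delta_t$ of $H$. On each multiplicity space, $\Gamma_j$ acts by a copy of its standard representation. Therefore $C_\lambda$ is conjugate in $C$ to $J_j$.
\end{proof}

\begin{example}
Let $p=2$ and $H=\Gamma_1\subseteq U(12)$, so that $s=1$, $t=0$, and $r=6$. Since $\Lcal_6$ is contractible,
\[
(\Lcal_{12})^{\Gamma_1}\simeq\bigvee_2\Sigma\bigl(U(6)_+\wedge_{\Gamma_1\otimes U(3)}\Lcal_3^\diamond\bigr).
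\]
This space is not mod $3$ acyclic, by Lemma~\ref{lem: bundle}(2). But $H$ is not conjugate to a coisotropic subgroup of $\Gamma_2$, since those have $s+t=2$. So $H$ is a counterexample to \cite[Theorem~1.2(2)]{BJLSW}.
\end{example}

\begin{remark}
The discrepancy comes from the formula
\[
(\Lcal_{mp^k})^{\Gamma_k}\simeq\Lcal_m*(\Lcal_{p^k})^{\Gamma_k}
\]
of \cite[Theorem~9.2]{BJLSW}, which is stated there for all $m$. Its proof assumes that the standard representation of $\Gamma_k$ is multiplicity free on the stabilizer of a component, and this can fail when $p\mid m$. For instance, let $\Gamma_1$ act on $\End(\CC^p)\cong\CC^p\otimes\CC^p$ by left multiplication. It permutes the $p^2$ orthogonal lines spanned by its own elements, with stabilizer $S^1$.

The join accounts only for the terms with $j=0$ in Theorem~\ref{thm: homotopy type}. It gives the right homotopy type when $p\nmid m$. For $m=p$ and $k=1$, however, the join is rationally acyclic, whereas $(\Lcal_{p^2})^{\Gamma_1}$ has the wedge summand $\Sigma(U(p)/\Gamma_1)_+$.
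\end{remark}

\section{The branching conjecture}\label{sec: branching}

In this section we prove Theorem~\ref{thm: branching} by filtering $\Lcal_n$ according to the position of the unit vector $v=(1,\dots,1)/\sqrt n$. Let $G=U(n-1)$ be the stabilizer of $v$. For $\lambda\in\Lcal_n$, let $w(\lambda)$ be the number of components that are not orthogonal to $v$. Coarsening does not increase $w$. Let $\Fcal_j\subseteq\Lcal_n$ be the union of the simplices whose finest vertex has $w\leq j$. It is closed and $G$-invariant, and $\Fcal_n=\Lcal_n$.

For $1\leq j\leq n$, choose orthonormal vectors $e_1,\dots,e_j$ with sum $\sqrt j\,v$, using the standard basis when $j=n$. Let $W$ be their span, and let $G_j=\Sigma_j\times U(W^\perp)\subseteq G$. Let $\Acal_j\subseteq\Lcal_n$ consist of the decompositions such that each $e_i$ lies in a component. Let $\Acal_j'\subseteq\Acal_j$ consist of those for which some component contains two of the $e_i$. Both are finite $G_j$-posets that are closed under coarsening.

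\begin{lemma}\label{lem: A contractible}
If $j<n$, then $\Acal_j$ is $G_j$-contractible. If $1<j<n$, then so is $\Acal_j'$.
\end{lemma}

\begin{proof}
Every component of $\lambda\in\Acal_j$ is the sum of its intersections with $W$ and $W^\perp$. The nonzero intersections form a decomposition $\lambda'$ with $\lambda\geq\lambda'\leq\{W,W^\perp\}$. This contracts $\Acal_j$, and for $j>1$ the contraction preserves $\Acal_j'$.
\end{proof}

Let $\nabla_j$ be the spherical simplex of unit vectors $a=\sum a_ie_i$ with all $a_i\geq0$. For $a\in\nabla_j$, let $R_a$ be the rotation of the real span of the $e_i$ that takes $a$ to $v$ and fixes the vectors orthogonal to both. We extend it to a unitary map that is the identity on $W^\perp$. It depends continuously on $a$, and $R_{ga}=gR_ag^{-1}$ for $g\in G_j$. Hence there is a $G$-map
\[
\Phi\colon G\times_{G_j}(\nabla_j\times\Acal_j)\longrightarrow\Lcal_n,\qquad[g,a,x]\longmapsto gR_ax .
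\]
Put $\partial_j=(\partial\nabla_j\times\Acal_j)\cup(\nabla_j\times\Acal_j')$.

\begin{lemma}\label{lem: cells}
For $j>1$, the space $\Fcal_j$ is obtained from $\Fcal_{j-1}$ by attaching $G\times_{G_j}(\nabla_j\times\Acal_j)$ along $G\times_{G_j}\partial_j$, by means of $\Phi$.
\end{lemma}

\begin{proof}
For $\lambda\in\Acal_j$, the number $w(gR_a\lambda)$ counts the components of $\lambda$ that are not orthogonal to $a$. It is at most $j$, with equality exactly when $a$ is interior and $\lambda\notin\Acal_j'$. So $\Phi$ lands in $\Fcal_j$, and the preimage of $\Fcal_{j-1}$ is $G\times_{G_j}\partial_j$.

Let $y\in\Fcal_j\setminus\Fcal_{j-1}$, and let $\lambda$ be the finest vertex of the open simplex containing $y$. The nonzero projections of $v$ to the components of $\lambda$ have the form $a_1f_1,\dots,a_jf_j$, where $a_i>0$ and the $f_i$ are orthonormal. They are unique up to order.

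Once an order is chosen, the equations $gR_ae_i=f_i$ determine $g\in U(n)$ up to right multiplication by $U(W^\perp)$. Moreover, $gv=gR_aa=\sum a_if_i=v$, and $(gR_a)^{-1}y\in\Acal_j$. Every preimage of $y$ arises in this way, so $y$ has exactly one. The lemma follows because the spaces are compact Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: branching}]
By Lemma~\ref{lem: A contractible}, the space $\Fcal_1=\Acal_1$ is $G$-contractible. For $1<j<n$, the same lemma shows that $\Acal_j$ deformation retracts equivariantly to the subcomplex $\Acal_j'$. Hence $\nabla_j\times\Acal_j$ deformation retracts to $\partial_j$, and by Lemma~\ref{lem: cells}, $\Fcal_j$ deformation retracts to $\Fcal_{j-1}$.

Thus $\Fcal_{n-1}$ is $G$-contractible. Its inclusion in $\Lcal_n$ is a $G$-cofibration by Lemma~\ref{lem: cells}, so
\[
\Lcal_n\simeq\Fcal_n/\Fcal_{n-1}\cong G_+\wedge_{\Sigma_n}\bigl(\nabla_n/\partial\nabla_n\wedge\Acal_n/\Acal_n'\bigr).
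\]
We have $\nabla_n/\partial\nabla_n\cong S^{\bar\rho_n}$. The poset $\Acal_n'$ is $\Pcal_n$, and $\Acal_n$ is the cone on it whose apex is the decomposition into coordinate lines. Hence $\Acal_n/\Acal_n'=\Pcal_n^\diamond$.
\end{proof}

\begin{thebibliography}{BJLSW19}

\bibitem[Aro02]{Ar}
G.~Arone, \emph{The Weiss derivatives of $BO(-)$ and $BU(-)$}, Topology \textbf{41} (2002), 451--481.

\bibitem[AB21]{AB}
G.~Z. Arone and D.~L.~B. Brantner, \emph{The action of Young subgroups on the partition complex}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 47--156; arXiv:1801.01491.

\bibitem[ADL16]{ADL16}
G.~Z. Arone, W.~G. Dwyer, and K.~Lesh, \emph{Bredon homology of partition complexes}, Doc. Math. \textbf{21} (2016), 1227--1268.

\bibitem[ADL19]{ADL19}
G.~Z. Arone, W.~G. Dwyer, and K.~Lesh, \emph{$p$-toral approximations compute Bredon homology}, arXiv:1901.07330.

\bibitem[AL07]{AL07}
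G.~Arone and K.~Lesh, \emph{Filtered spectra arising from permutative categories}, J. Reine Angew. Math. \textbf{604} (2007), 73--136.

\bibitem[AL17]{AL}
G.~Arone and K.~Lesh, \emph{Fixed points of coisotropic subgroups of $\Gamma_k$ on decomposition spaces}, arXiv:1701.06070.

\bibitem[BJLSW14]{BJLSW1}
J.~E. Bergner, R.~Joachimi, K.~Lesh, V.~Stojanoska, and K.~Wickelgren, \emph{Fixed points of $p$-toral groups acting on partition complexes}, arXiv:1401.0491.

\bibitem[BJLSW19]{BJLSW}
J.~E. Bergner, R.~Joachimi, K.~Lesh, V.~Stojanoska, and K.~Wickelgren, \emph{Classification of problematic subgroups of $U(n)$}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6739--6777. Statements are quoted from arXiv:1407.0062.

\bibitem[BW83]{BW}
A.~Bj\"orner and J.~W. Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. \textbf{4} (1983), 11--19.

\bibitem[Dad81]{Dade}
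E.~C. Dade, \emph{Monomial characters and normal subgroups}, Math. Z. \textbf{178} (1981), 401--420.

\bibitem[HO15]{HO}
M.~Hausmann and D.~Ostermayr, \emph{Filtrations of global equivariant $K$-theory}, arXiv:1510.04011.

\bibitem[KT85]{KT}
C.~Kratzer and J.~Th\'evenaz, \emph{Type d'homotopie des treillis et treillis des sous-groupes d'un groupe fini}, Comment. Math. Helv. \textbf{60} (1985), 85--106.

\end{thebibliography}

\end{document}
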